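\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{DHR}{Theorem DHR}

\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F_{\delta,\lambda}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\li}{li}

\numberwithin{equation}{section}

\title[Approximation with additive functions]
{Diophantine approximation with additive functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alkan, Ford and Zaharescu on
simultaneous approximation by values of additive functions at linear forms.
The proof improves the exponent when the functions are not all equal.
\end{abstract}

\maketitle

\section{Introduction}

The values of the classical multiplicative functions, suitably normalized,
fill out whole intervals. For Euler's function $\phi$, the numbers $\phi(n)/n$
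are dense in $[0,1]$, and Schoenberg \cite{Scho} showed that they have a
continuous limiting distribution. For the sum of divisors $\sigma$, Wolke
\cite{W} obtained a rate of approximation: each $\alpha\ge1$ satisfies
$|\sigma(n)/n-\alpha|<n^{-c}$ infinitely often, where $c>0$ is governed by the
gaps between primes.

For several arguments at once, Schinzel \cite{Sc} showed that the vectors
$(\phi(n+i)/\phi(n+i-1))_{1\le i\le k}$ are dense in $(0,\infty)^k$, and
Erd\H os and Schinzel \cite{ES} extended this to many other functions.
Erd\H os \cite{E} asked whether, for some $c<1$, one has
$|\phi(n+1)-\phi(n)|<n^c$ infinitely often. Alkan, Ford and Zaharescu
\cite{AFZ} answered him by proving a general simultaneous approximation
theorem with a power saving. Theirs is the only earlier proof known to us, and
the purpose of this note is to give a simpler one.

Fix $0<\delta\le1$ and $0<\lambda<1/\delta$. Following \cite{AFZ}, let $\cF$
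be the class of real additive functions $f$ such that
\begin{enumerate}
\item[(a)] the sum of $f(p)$ over the primes with $f(p)>0$ diverges;
\item[(b)] $|f(p^\ell)|\le C(f)p^{-\delta}$ for all primes $p$ and all
$\ell\ge1$;
\item[(c)] for all sufficiently small $t>0$, some prime $p$ has
$f(p)\in[t-t^{1+\lambda},t]$.
\end{enumerate}
For $b<0$ we read $f(b)$ as $f(|b|)$. The number $\beta_k$ is an admissible
sieve limit in dimension $k$ (see Theorem DHR in Section \ref{sec:proof}); one
may take $\beta_1=2$, $\beta_2=4.2665$ and $\beta_k=O(k)$.

\begin{theorem}\label{T1}
Let $k\ge1$ and $f_1,\dots,f_k\in\cF$. For $1\le i\le k$, let $a_i\ge1$ and
$b_i\ne0$ be integers and let $\alpha_i>f_i(b_i)$. Assume that
\begin{equation}\label{det}
a_ib_j\ne a_jb_i\qquad(i\ne j),
\end{equation}
and that
\[
0<c<\begin{cases}
\delta\lambda&\text{if $k=1$ and $a_1\le2$,}\\[2pt]
\dfrac{\delta\lambda}{k+\lambda\beta_k}&\text{otherwise.}
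\end{cases}
\]
Then infinitely many positive integers $m$ satisfy
\[
|f_i(a_im+b_i)-\alpha_i|<m^{-c}\qquad(1\le i\le k).
\]
\end{theorem}

\begin{theorem}\label{T2}
Let $k\ge1$ and $f_0,\dots,f_k\in\cF$. Let $a_i\ge1$ and $b_i$
$(0\le i\le k)$ be integers satisfying \eqref{det}, and let
$\zeta_1,\dots,\zeta_k$ be real. Assume that
\[
0<c<\frac{\delta\lambda}{1+4\lambda}\quad\text{if $k=1$},\qquad
0<c<\frac{\delta\lambda}{k+\lambda\beta_{k+1}}\quad\text{if $k\ge2$}.
\]
Then infinitely many positive integers $m$ satisfy
\[
|f_i(a_im+b_i)-f_{i-1}(a_{i-1}m+b_{i-1})-\zeta_i|<m^{-c}\qquad(1\le i\le k).
\]
\end{theorem}

{\bf Remarks.} These statements contain Theorems 1 and 2 of \cite{AFZ}, where
the term $k$ in the denominators is replaced by $2k$ unless $f_1=\dots=f_k$.
The variant for quadratic polynomials sketched in \cite[\S4]{AFZ} is not
treated here.

The overall plan is due to Alkan, Ford and Zaharescu. One gives each $f_i$ its
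own set of primes, multiplies such primes together greedily to get $n_i$ with
$f_i(b_in_i)$ near $\alpha_i$, makes $n_i$ divide $a_im+b_i$, and sieves the
cofactors. The use of a prime cofactor for $k=1$ in Theorem \ref{T2} is theirs
as well. We use none of their lemmas. We do quote the same two analytic
results as they do: the sieve theorem that defines $\beta_k$ and, for $k=1$ in
Theorem \ref{T2} only, the Bombieri--Vinogradov theorem.

The simplification lies in the construction of the $n_i$. In \cite{AFZ} the
primes are allotted cell by cell along a grid $v_{j+1}=v_j-v_j^{1+\xi}$. This
needs the asymptotics of the grid, separate arguments for equal and unequal
functions, and separate arguments for convergent and divergent $\sum v_j$.
Here one application of Hall's marriage theorem replaces all of this
(Lemma \ref{L1}), and it is also what removes the factor $2$. Next, in place
of recursive sequences with doubly exponential bounds, we prove by induction
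that accuracy $t$ is attained with $n_i\ll t^{-1/\theta}$, for any
$\theta<\delta\lambda$ and \emph{every} small $t$ (Lemma \ref{L2}). All other
parameters are then essentially powers of $t$, and nothing has to be
optimized.

\medskip

{\bf Corollaries.} As noted in \cite{AFZ}, the theorem of Baker, Harman and
Pintz \cite{BHP} puts $\log(\sigma(n)/n)$ and $\log(n/\phi(n))$ in
$\mathcal F_{1,\lambda}$ for $\lambda<0.475$. Theorem \ref{T2} thus recovers
the answer to Erd\H os' question: $|\phi(n+1)-\phi(n)|<n^{0.84}$ infinitely
often. By Theorem \ref{T1}, if $0<\alpha'<1<\alpha$, then
\[
\left|\frac{\sigma(m-1)}{m-1}-\alpha\right|+
\left|\frac{\phi(m+1)}{m+1}-\alpha'\right|<m^{-0.117}
\]
infinitely often. Here \cite{AFZ} gives $0.078$ in place of $0.117$.

\section{Preliminaries for Theorems \ref{T1} and \ref{T2}}

In this section $f_1,\dots,f_k\in\cF$ and $K\ge1$ are fixed, and
$C=\max_iC(f_i)$. We need Hall's theorem \cite{PH} in its infinite form
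\cite{MH}: \emph{if any $r$ members of a family of finite sets together
contain at least $r$ elements, for every $r\ge1$, then one can choose distinct
representatives, one from each member.}

\begin{lemma}\label{L1}
There are disjoint sets $\cP_1,\dots,\cP_k$ of primes exceeding $K$ such that,
for each $i$,
\begin{enumerate}
\item[(i)] $f_i$ is positive on $\cP_i$, and $\sum_{p\in\cP_i}f_i(p)=\infty$;
\item[(ii)] for all small $x>0$, some $p\in\cP_i$ has
$f_i(p)\in[x-4kx^{1+\lambda},x]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (a) and (b), the primes $p>K$ with $f_i(p)>0$ can be arranged in an
infinite list along which $f_i(p)$ is nonincreasing. Cut each of these $k$
lists into blocks of $k$ consecutive terms. A prime occurs in at most $k$
blocks, one from each list, so any $r$ blocks contain at least $r$ different
primes. By Hall's theorem the blocks have distinct representatives. Let
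$\cP_i$ consist of the representatives of the blocks of the $i$th list.

The value of $f_i$ at such a representative is at least its average over the
next block, so (i) follows from (a). For (ii), apply (c) at the points
$x-2jx^{1+\lambda}$ with $0\le j<2k$. For small $x$ this gives $2k$ different
primes of the $i$th list with values in $[x-4kx^{1+\lambda},x]$. The terms of
the list with values in this interval are consecutive, so they include a whole
block.
\end{proof}

\begin{lemma}\label{L2}
Fix $\gamma_1,\dots,\gamma_k>0$ and $0<\theta<\delta\lambda$. For every small
$t>0$ there are pairwise coprime integers $n_1,\dots,n_k\ll t^{-1/\theta}$,
with no prime factor $\le K$, such that
\begin{equation}\label{good}
t\le\gamma_i-f_i(n_i)\le2t,\qquad
f_i(p)\ge2t\quad\text{for all }p\mid n_i.
\end{equation}
\end{lemma}

\begin{proof}
We build $n_i$ from the primes of $\cP_i$, so we may treat each $i$ separately
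and drop the index. Call a product of distinct primes of $\cP$
\emph{$t$-good} if it satisfies \eqref{good}. Fix $\xi$ with
$\theta/\delta<\xi<\lambda$. The following holds for all $T$ below some
$\eps\in(0,1)$.
\begin{itemize}
\item[$(*)$] \emph{If $n$ is $T$-good and $(T/4)^{1+\xi}\le t\le T/4$, then
$np$ is $t$-good for some prime $p\le T^{-\xi/\theta}$.}
\end{itemize}
Indeed, $x=\gamma-f(n)-t$ lies in $[3T/4,2T)$, and $4kx^{1+\lambda}\le t$
because $\xi<\lambda$. By (ii) there is $p\in\cP$ with $x-t\le f(p)\le x$. Then
\[
t\le\gamma-f(n)-f(p)\le2t,\qquad 2t\le T/2\le f(p)<2T.
\]
As $f(p)<2T$, the prime $p$ does not divide $n$, and so $np$ is $t$-good.
Finally, (b) and $1/\delta<\xi/\theta$ give
$p\le(2C/T)^{1/\delta}\le T^{-\xi/\theta}$. This proves $(*)$. We may assume
that $\eps^\xi\le1/4$.

To get started, list the primes $p\in\cP$ with $f(p)<\eps$ in nonincreasing
order of $f(p)$. By (i), there is a longest initial segment whose product
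$n_*$ has $f(n_*)<\gamma$. Write $\gamma-f(n_*)=2T_*$. The next prime in the
list has value at least $2T_*$, and hence so do the earlier ones. Thus
$T_*<\eps$ and $n_*$ is $T_*$-good.

Put $\tau=T_*/4$ and $B=n_*T_*^{-\xi/\theta}$. We claim that for each
$t\le\tau$ there is a $t$-good number not exceeding $Bt^{-1/\theta}$. For
$\tau^{1+\xi}\le t\le\tau$, apply $(*)$ to $n_*$. If the claim holds for some
$T\le\tau$, then by $(*)$ it holds for $t=T^{1+\xi}$, since
\[
BT^{-1/\theta}\cdot T^{-\xi/\theta}=Bt^{-1/\theta}.
\]
Repeating the map $T\mapsto T^{1+\xi}$ on $[\tau^{1+\xi},\tau]$ covers all of
$(0,\tau]$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{sec:proof}

We use the lower bound sieve of Diamond, Halberstam and Richert
\cite{DHR1,DHR2}; see also \cite[Theorem 9.1]{DH}. Let $\nu(d)$ be the number
of distinct prime factors of $d$.

\begin{DHR}
Fix an integer $\kappa\ge1$ and $v>\beta_\kappa$. Let $\mathcal A$ be a finite
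sequence of positive integers, and let $g$ be multiplicative, with
$0\le g(p)\le\kappa/(p-1)$ for all $p$ and $g(p)=0$ for $p\le\kappa+1$. Let
$z\ge z_0$ and $X\ge z^v$, and put
$R_d=\#\{a\in\mathcal A:d\mid a\}-g(d)X$. Then at least
\[
\frac{c_0X}{(\log z)^\kappa}-2\sum_{d<z^v}\mu^2(d)4^{\nu(d)}|R_d|
\]
terms of $\mathcal A$ have no prime factor below $z$. The constants $c_0>0$
and $z_0$ depend only on $\kappa$ and $v$.
\end{DHR}

This is the usual statement at level $z^v$. The lower sieve function is
positive at $v$, and Mertens' estimates give, uniformly in $g$, both the
dimension hypothesis and $\prod_{p<z}(1-g(p))\gg(\log z)^{-\kappa}$. We use no
other property of $\beta_\kappa$.

\begin{lemma}\label{L3}
Fix $\kappa$ forms $a_im+b_i$ with $a_i\ge1$ and $b_i\ne0$ satisfying
\eqref{det}, fix $u>\beta_\kappa$, and put
\[
Q=(\kappa+1)!\,\prod_ia_ib_i^2\,\prod_{i<j}|a_ib_j-a_jb_i|.
\]
Let $z$ be large in terms of $\kappa$ and $u$. Let the positive integers $n_i$
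be coprime to each other and to $Q$, and put $N=Q\prod_in_i$. Then there is an
integer $m$ with $z<m\le3Nz^u$ such that, for each $i$,
\[
a_im+b_i=|b_i|\,n_ir_i,
\]
where $r_i$ is a positive integer with no prime factor below $z$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, the conditions $Q\mid m$ and
$n_i\mid a_im+b_i$ (for all $i$) define a progression $m=h+sN$ with
$0\le h<N$. On it,
\[
r_i(s)=\frac{a_im+b_i}{|b_i|\,n_i}=q_is+e_i,\qquad
q_i=\frac{a_iN}{|b_i|\,n_i},
\]
has integer coefficients and is positive for $s\ge1$. Since $b_i^2\mid Q$, the
integer $(a_im+b_i)/|b_i|$ is $\pm1$ modulo each prime factor of $Q$. For
$j\ne i$, a common divisor of $a_im+b_i$ and $a_jm+b_j$ divides
$a_ib_j-a_jb_i$, and hence $Q$. Therefore
\begin{equation}\label{coprime}
r_i(s)\text{ is coprime to $Q$, to $n_jr_j(s)$ for $j\ne i$, and so to $q_i$.}
\end{equation}
It follows that the number $\rho(p)$ of roots of $\prod_ir_i(s)$ modulo $p$ is
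at most $\kappa$, and is zero for $p\le\kappa+1$.

Apply Theorem DHR to the values of this product for $X<s\le2X$, with $X=z^u$,
$g(d)=\rho(d)/d$ and $\beta_\kappa<v<u$. For squarefree $d$ we have
$|R_d|\le\rho(d)\le\kappa^{\nu(d)}$. The remainder sum is thus at most
$z^{v+o(1)}$, which is smaller than the main term, and a suitable $s$ exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $Q$ from Lemma \ref{L3} with $\kappa=k$. For $\theta<\delta\lambda$ and
small $t$, take $n_1,\dots,n_k$ from Lemma \ref{L2} with $K=Q$ and
$\gamma_i=\alpha_i-f_i(b_i)$. Implied constants are independent of $t$.

Suppose first that $k=1$ and $a_1\le2$, and choose $\theta>c$. As $n_1$ is
odd, $a_1m+b_1=|b_1|n_1$ defines an integer $m\ll t^{-1/\theta}$, and
$0<\alpha_1-f_1(a_1m+b_1)\le2t$. Hence $m\to\infty$ as $t\to0$, and
$2t<m^{-c}$ for small $t$.

In the remaining cases, the hypothesis on $c$ lets us choose
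$\theta<\delta\lambda$ and $u>\beta_k$ so that
\[
E=\frac k\theta+\frac u\delta<\frac1c.
\]
Put $z=(C/t)^{1/\delta}$. Lemma \ref{L3} gives an integer $m$ with
$z<m\ll t^{-E}$. By (b) and \eqref{good}, the prime factors of $b_in_i$ are
below $z$ when $t$ is small, so $b_i$, $n_i$ and $r_i$ are pairwise coprime.
Also by (b), $|f_i(p^\ell)|\le t$ for $p\ge z$. Therefore
\begin{equation}\label{final}
\begin{split}
|f_i(a_im+b_i)-\alpha_i|&\le|f_i(n_i)-\gamma_i|+|f_i(r_i)|\\
&\le2t+t\,\nu(r_i)\ll t\log(1/t).
\end{split}
\end{equation}
Since $m^{-c}\gg t^{cE}$ and $cE<1$, the left side is less than $m^{-c}$ for
small $t$. As $m>z\to\infty$, there are infinitely many solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Translating $m$ by a constant preserves \eqref{det} and the bound
$m\ll t^{-E}$ obtained below, so we may assume that all $b_i>0$. Take $Q$ from
Lemma \ref{L3} for the $\kappa=k+1$ forms. By (a), we can fix $n_0$ coprime to
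$Q$ with $f_0(n_0)$ so large that the numbers
\[
\alpha_0=f_0(b_0n_0),\qquad\alpha_i=\alpha_{i-1}+\zeta_i\quad(1\le i\le k)
\]
satisfy $\gamma_i=\alpha_i-f_i(b_i)>0$ for $1\le i\le k$. Take
$n_1,\dots,n_k$ from Lemma \ref{L2} with $K=Qn_0$, and let
$z=(C/t)^{1/\delta}$, where now $C=\max_{0\le i\le k}C(f_i)$.

Since $n_0$ is fixed, we still have $N\ll t^{-k/\theta}$. For any
$u>\beta_{k+1}$, Lemma \ref{L3} gives $m$ with $z<m\ll t^{-E}$, where
$E=k/\theta+u/\delta$. Then \eqref{final} holds for $0\le i\le k$, with
$\gamma_0=f_0(n_0)$. Subtracting consecutive estimates proves the theorem for
$k\ge2$.

For $k=1$, it remains to show that the conclusion of Lemma \ref{L3} holds here
for every $u>4$ and large $z$. Keep the notation of its proof. The coefficient
$q_1=a_1Qn_0/b_1$ is fixed, and $0<e_1\le q_1$. Put $Y=z^u$, and let
$\mathcal A$ consist of the $r_0(s)$ with $Y<s\le2Y$ and $r_1(s)$ prime. These
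primes exceed $z$, so only $r_0(s)$ has to be sifted. Take
\[
X=\frac{\li(2q_1Y+e_1)-\li(q_1Y+e_1)}{\phi(q_1)}\asymp\frac Y{\log Y}.
\]
If $(d,q_0)>1$, then $d\nmid r_0(s)$ by \eqref{coprime}, and we put $g(d)=0$.
Otherwise the condition $d\mid r_0(s)$ says that $r_1(s)$ lies in a certain
class modulo $q_1d$. This class is reduced, by \eqref{coprime}, and we put
$g(d)=\phi(q_1)/\phi(q_1d)$. Then $g$ is multiplicative, $g(p)\le1/(p-1)$, and
$g(2)=0$ because $q_0$ is even.

The Bombieri--Vinogradov theorem \cite[Ch.~28]{Da} states that, for fixed
$\eta,H>0$,
\[
\sum_{q\le x^{1/2-\eta}}\ \max_{2\le y\le x}\ \max_{(a,q)=1}
\left|\pi(y;q,a)-\frac{\li(y)}{\phi(q)}\right|\ll\frac x{(\log x)^H}.
\]
Fix $v$ with $\beta_1=2<v<u/2$. With $x=3q_1Y$ we get
$\sum_{d<z^v}|R_d|\ll Y(\log Y)^{-22}$. Trivially $R_d\ll Y/d$ in this range,
so Cauchy's inequality gives
\[
\sum_{d<z^v}\mu^2(d)4^{\nu(d)}|R_d|
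\ll\frac Y{(\log Y)^{11}}
\Bigl(\sum_{d<Y}\frac{\mu^2(d)16^{\nu(d)}}d\Bigr)^{1/2}
\ll\frac Y{(\log Y)^3}.
\]
The main term in Theorem DHR, with $\kappa=1$, is $\gg Y/(\log Y)^2$. Hence
some $r_0(s)\in\mathcal A$ has no prime factor below $z$, and $m=h+sN$ is as
required.
\end{proof}

\end{document}
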